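\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rT}{T}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sections for the Reichardt--Lind curve]
{An elementary obstruction to sections for the Reichardt--Lind curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 11G05, 14G05}
\keywords{Section conjecture, Reichardt--Lind curve, descent}

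\maketitle

\begin{quotation}
\noindent\small {\bf Abstract} --- We give a short proof of the theorems of Stix and
Wittenberg that the fundamental group extensions of the affine and the projective
Reichardt--Lind curve do not split. The proof uses neither Brauer groups nor any
reciprocity law.
\end{quotation}

\setcounter{tocdepth}{1} {\scriptsize \tableofcontents}


\section{Introduction}

\noindent The subject of this note is the absence of Galois sections for the curve
$2Y^2=Z^4-17$, which we reduce to the computation of a sign.

\subsection{Sections of the fundamental group}
For a geometrically connected variety $X/\bQ$ we put $\Xbar=X\times_\bQ\Qbar$ and write
$\pi_1(X/\bQ)$ for the extension
\[
1\to\pi_1(\Xbar)\to\pi_1(X)\to\Gal_\bQ\to 1 .
\]
Replacing $\pi_1(\Xbar)$ by its maximal pro-$2$ quotient gives the
\textbf{geometrically pro-$2$ extension} $\pi_1^{(2)}(X/\bQ)$, with middle term
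$\pi_1^{(2)}(X)$. Sections are always understood to be continuous homomorphisms.

Every rational point yields a section. Grothendieck's section conjecture predicts that
on a hyperbolic curve all sections arise from rational points or rational cusps.
Counterexamples to the Hasse principle are natural test cases, since they have sections
over every completion of $\bQ$.

\subsection{Earlier work on the Reichardt--Lind curve}
Let $U/\bQ$ be the affine curve
\begin{equation}\label{eq:RL}
2Y^2=Z^4-17,\qquad Y\neq 0,
\end{equation}
and let $X$ be its smooth projective model, a curve of genus $1$. Lind \cite{lind} and
Reichardt \cite{reichardt} found that $X$ violates the Hasse principle.

Stix \cite{stix} \S5.3 proved that $\pi_1(U/\bQ)$ does not split, and more precisely
that no section of $\pi_1^{(2)}(X/\bQ)$ lifts to $\pi_1^{(2)}(U)$ locally at both $2$
and $17$. He evaluates a class in $\mathrm H^2(X,\mu_2)$ on a hypothetical section.
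The argument involves a comparison of group cohomology with \'etale cohomology over
$\bZ[1/34]$, a lemma on the ramification of sections, the real section conjecture,
local class field theory at $17$, and the reciprocity law for the Brauer group of $\bQ$.

Answering a question from \cite{stix}, Wittenberg \cite{wittenberg} then showed that
$\pi_1(X/\bQ)$ itself does not split. He applies a general criterion, which rests on the
same reciprocity law and on the local algebraicity of cycle classes of sections
\cite{ew}. Its hypothesis at the prime $2$ is checked by a computation in the
Hochschild--Serre spectral sequence.

\subsection{Outline of the note}
Theorem \ref{thm:main} says that $\pi_1^{(2)}(X/\bQ)$ has no section at all. This is the
pro-$2$ form of Wittenberg's result, and it contains both statements above. Our
contribution is the proof, which runs as follows. A section makes $\Gal_\bQ$ act on
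\[
w=\sqrt{5Z^2-17+4Y}
\]
through a quadratic character. This character is unramified at all primes other than
$2$ and $17$, so it factors through $\bQ(i,\sqrt2,\sqrt{17})$. But a suitable Frobenius
element at $17$ fixes this field and sends $w$ to $-w$. The section is never examined
at $2$ or at $\infty$.

Section \ref{sec:prelim} states the three textbook facts on which we rely and treats the
primes of good reduction. Section \ref{sec:RL} contains the computation at $17$ and the
proof of the theorem, followed by an extension to twists.

Two ingredients are borrowed. Lemma \ref{lem:good} is a version in genus $1$ of the
weight argument of \cite{stix} \S2.2.2, and is proved here from scratch. A function of
the shape $w^2$, built from $5^2-17=2\cdot2^2$, occurs in the classical elementary proof
that $X(\bQ)=\emptyset$, see \cite{cassels} \S18. Lemma \ref{lem:17} is what allows us to
carry that descent over from points to sections. For the general relation between descent
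and sections see \cite{hararistix}.


\section{Preliminaries on sections in genus one}\label{sec:prelim}

In this section $X/\bQ$ is any smooth, projective, geometrically connected curve of
genus $1$, and $E$ is its Jacobian.

\subsection{Three standard facts}
Let $v$ be a finite place of a number field $k\subset\Qbar$, with residue field $\bF_q$
of odd characteristic $p$. An extension of $v$ to $\Qbar$ determines the decomposition,
inertia and wild inertia groups $D\supset I\supset P$ in $\Gal_k$. A
\textbf{Frobenius element} is any $\ph\in D$ that induces $x\mapsto x^q$ on
$\overline{\bF}_q$.
\begin{itemize}
\item[(A)] The group $P$ is pro-$p$. For every Frobenius element $\ph$ and every
$\tau\in I$ we have
\begin{equation}\label{eq:tame}
\ph\tau=\tau^q\rho\,\ph\qquad\text{for some }\rho\in P,
\end{equation}
see \cite{nsw} VII \S5.
\item[(B)] If $E$ has good reduction at $v$, then $I$ acts trivially on the Tate module
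$\rT_2E\cong\bZ_2^2$, and $\ph$ has characteristic polynomial $x^2-ax+q$ with
$q+1-a=\#E(\bF_q)$, see \cite{silverman} V \S2 and VII \S\S3--4.
\item[(C)] The maximal pro-$2$ quotient of $\pi_1(\Xbar)$ is $\rT_2E$, and conjugation
in $\pi_1^{(2)}(X)$ induces the usual Galois action on it, see \cite{sga1} XI 2.1 and
\cite{hs} \S1.
\end{itemize}

\subsection{Sections as Galois actions}\label{sec:actions}
Let $\Omega$ be the maximal pro-$2$ extension of the function field $\Qbar(X)$ that is
unramified at every point of $\Xbar$. Then
\[
\pi_1^{(2)}(X)=\Gal\big(\Omega/\bQ(X)\big),
\]
and a nonzero function on $\Xbar$ of even order at every point has its square roots
in $\Omega$. A \textbf{section over $k$} is a continuous homomorphism
$\Gal_k\to\pi_1^{(2)}(X)$ that lifts the inclusion $\Gal_k\subseteq\Gal_\bQ$. It lets
$\Gal_k$ act on $\Omega$, trivially on $\bQ(X)$ and in the natural way on $\Qbar$.

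The section of a point $x\in X(k)$ has the following description. Let $t\in k(X)$ be a
local parameter at $x$. Since $\Omega$ is unramified at $x$, Laurent expansion extends to
an embedding $\Omega\subset\Qbar((t))$. The action of $\Gal_k$ on the coefficients fixes
$k(X)$ and therefore preserves $\Omega$. This action is the section $s_x$.

\subsection{Inertia at places of good reduction}

\begin{lem}\label{lem:good}
If $E$ has good reduction at $v\nmid2$, then any two sections $s,s'$ over $k$ agree on the
inertia group $I$ at $v$.
\end{lem}

\begin{proof}
By (C), the map $c(\sigma)=s(\sigma)s'(\sigma)^{-1}$ takes values in $\rT_2E$ and
satisfies $c(\sigma\sigma')=c(\sigma)+\sigma c(\sigma')$. As $I$ acts trivially on
$\rT_2E$, the restriction of $c$ to $I$ is a continuous homomorphism. It kills $P$,
because $p\ne2$. For $\tau\in I$ we apply $c$ to \eqref{eq:tame} and obtain
\[
c(\ph)+\ph\,c(\tau)=q\,c(\tau)+c(\ph).
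\]
Thus $c(\tau)$ is killed by $q-\ph$. By (B) this endomorphism of $\bZ_2^2$ has
determinant $q^2-aq+q=q\cdot\#E(\bF_q)\neq0$. Hence $c(\tau)=0$.
\end{proof}


\section{Application to the Reichardt--Lind curve}\label{sec:RL}

\subsection{The curve and three square roots}
We return to the smooth projective model $X$ of \eqref{eq:RL}. The equation shows that
$X$, and hence its Jacobian, has good reduction outside $2$ and $17$. Fix
$i,\theta,\alpha\in\Qbar$ with
\[
i^2=-1,\qquad \theta^2=\sqrt{17},\qquad \alpha^2=\frac{5+\sqrt{17}}{2}.
\]
As $\alpha^2$ is an algebraic integer of norm $2$, the field
$\bQ(\sqrt2,\sqrt{17},\alpha)$ is unramified at every prime $p\nmid34$.

The double cover $Z:\Xbar\to\bP^1$ is branched exactly at the four points $i^j\theta$.
So the divisor of $Z-i^j\theta$ consists of one double zero and of simple poles at the two
points at infinity. A product of two such functions has even order everywhere. Therefore
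there are $r,u\in\Omega$ with
\[
r^2=(Z-\theta)(Z-i\theta),\qquad u^2=(Z-\theta)(Z+\theta)=Z^2-\sqrt{17}.
\]
We put
\begin{equation}\label{eq:w}
w=\alpha u+\frac{2Y}{\alpha u}\ \in\ \Omega .
\end{equation}
Using $(2Y)^2=2(Z^2-\sqrt{17})(Z^2+\sqrt{17})$ we compute
\begin{equation}\label{eq:w2}
w^2=\frac{5+\sqrt{17}}2\big(Z^2-\sqrt{17}\big)+4Y
+\frac{5-\sqrt{17}}2\big(Z^2+\sqrt{17}\big)=5Z^2-17+4Y .
\end{equation}
In particular $w^2$ is a nonzero element of $\bQ(X)$.

\subsection{Frobenius at \texorpdfstring{$17$}{17}}\label{sec:17}
Fix an embedding $\Qbar\subset\Qbar_{17}$, with associated groups $D\supset I\supset P$
in $\Gal_\bQ$. The nonzero squares modulo $17$ are $\pm1,\pm2,\pm4,\pm8$. In particular
$i$ and $\sqrt2$ lie in $\bQ_{17}$ and are fixed by $D$.

The extension $\bQ_{17}(\theta)/\bQ_{17}$ is cyclic and totally ramified of degree $4$, so
we may choose $\tau\in I$ with $\tau(\theta)=i\theta$. Multiplying any Frobenius element by
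a power of $\tau$, we obtain a Frobenius element $\ph$ with $\ph(\theta)=\theta$. The
residue class of $\alpha^2$ is $5/2=11\in\bF_{17}$, which is not a square. So $\ph$ fixes
$\alpha^2$ but not $\alpha$. In summary,
\begin{equation}\label{eq:phi}
\ph\ \text{ fixes }\ i,\ \sqrt2,\ \sqrt{17},\qquad\text{and}\qquad\ph(\alpha)=-\alpha .
\end{equation}

\begin{lem}\label{lem:17}
For every section $s$ of $\pi_1^{(2)}(X/\bQ)$ the automorphism $s(\ph)$ fixes $u$.
\end{lem}

\begin{proof}
Let $D$ act on $\Omega$ through $s$. The stabiliser $H\subset D$ of $\theta$ is normal of
index $4$ and contains $\ph$, $\tau^4$ and $P$. It fixes $r^2$, so it acts on $r$ by a
character with values $\pm1$. Hence $r$ is fixed by $\tau^8$ and by the pro-$17$ group
$P$, and $\ph(r)=\ep r$ for some sign $\ep$. As $17\equiv1\bmod 8$, relation
\eqref{eq:tame} gives
\[
\ph\big(\tau(r)\big)=\tau^{17}\rho\,\ph(r)=\ep\,\tau^{17}(r)=\ep\,\tau(r).
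\]
Thus $\ph$ fixes the product $r\cdot\tau(r)$. From $\tau(r)^2=(Z-i\theta)(Z+\theta)$ we get
\[
r\cdot\tau(r)=\pm(Z-i\theta)\,u .
\]
Since $\ph$ fixes $Z-i\theta$, it fixes $u$.
\end{proof}

\subsection{The absence of sections}

\begin{thm}\label{thm:main}
For the projective Reichardt--Lind curve $X$, the extension $\pi_1^{(2)}(X/\bQ)$ has no
section.
\end{thm}

\begin{proof}
Suppose that $s$ is a section. By \eqref{eq:w2} the group $\Gal_\bQ$ acts via $s$ on $w$
through a continuous character with values $\pm1$. So there is a squarefree integer $d$ with
\[
s(\sigma)(w)/w=\sigma(\sqrt d)/\sqrt d\qquad\text{for all }\sigma\in\Gal_\bQ .
\]

We claim that $d$ divides $34$. Let $p\nmid34$ be a prime, and let $\sigma$ belong to an
inertia group at $p$. Then $\sigma$ fixes $\sqrt2$, $\sqrt{17}$ and $\alpha$. Let $x$ be one
of the two points at infinity, where $Y/Z^2=\pm1/\sqrt2$. It is rational over
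$k=\bQ(\sqrt2)$ and has the local parameter $t=1/Z$. Lemma \ref{lem:good} gives
$s(\sigma)=s_x(\sigma)$. The Laurent series
\[
u=\pm\,t^{-1}\big(1-\sqrt{17}\,t^2\big)^{1/2}
\]
has coefficients in $\bQ(\sqrt{17})$, so $s_x(\sigma)$ fixes $u$ by Section
\ref{sec:actions}. It also fixes $\alpha$ and $Y$, and hence $w$ by \eqref{eq:w}. Thus
$\bQ(\sqrt d)$ is unramified at $p$, which proves the claim.

It follows that $\sqrt d\in\bQ(i,\sqrt2,\sqrt{17})$. By \eqref{eq:phi} the element $\ph$
fixes $\sqrt d$, so $s(\ph)(w)=w$. On the other hand, \eqref{eq:phi} and Lemma
\ref{lem:17} give $s(\ph)(\alpha u)=-\alpha u$, so $s(\ph)(w)=-w$ by \eqref{eq:w}. This is
a contradiction.
\end{proof}

\begin{cor}[Stix \cite{stix} \S5.3 and \S6.1, Wittenberg \cite{wittenberg}]
None of $\pi_1(U/\bQ)$, its geometrically abelian quotient, and $\pi_1(X/\bQ)$ splits.
Moreover $X(\bQ)=\emptyset$. Thus $U$ has no sections, no rational points and no rational
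cusps, and it satisfies the section conjecture.
\end{cor}

\begin{proof}
As $\pi_1(\Xbar)$ is abelian, all three extensions map to $\pi_1^{(2)}(X/\bQ)$ compatibly
with the projections to $\Gal_\bQ$. A section of any of them, or a rational point of $X$,
would therefore contradict Theorem \ref{thm:main}.
\end{proof}

The refined statements of \cite{stix} exclude those sections of $\pi_1^{(2)}(X/\bQ)$ that
have local lifts at $2$ and $17$. They are special cases of Theorem \ref{thm:main}.

\subsection{Twists}
The same proof applies to the twists over $\bQ$ constructed in \cite{stix} \S5.4, again with
no assumption on local lifts. Here, and only here, we use quadratic reciprocity, in order to
find a substitute for the identity $5^2-17=2\cdot2^2$.

\begin{prop}
Let $p\equiv1\bmod8$ be a prime, and let $\ell$ be a squarefree integer prime to $p$.
Suppose that every prime factor of $\ell$ is a square modulo $p$, and that $\ell$ is not a
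fourth power modulo $p$. Then for the smooth projective model $X'$ of $\ell Y^2=Z^4-p$ the
extension $\pi_1^{(2)}(X'/\bQ)$ has no section.
\end{prop}

\begin{proof}
The integer $\ell$ is a square modulo $p$, and by quadratic reciprocity $p$ is a square
modulo $\ell$. As $p>0$, these are the conditions under which Legendre's theorem provides
integers $a,b,c$ with
\[
a^2-pb^2=\ell c^2,\qquad \gcd(a,b,c)=1 .
\]
We have $p\nmid c$, since otherwise $p$ would divide $a$ and then $b$. An odd prime
$q\mid c$ does not divide $b$, so $p$ is a square modulo $q$, and $q$ is a square modulo
$p$. Hence $-1$ and all prime factors of $2\ell c$ are squares in $\bQ_p$. In particular $c$
is a square modulo $p$. Since $\ell\equiv(a/c)^2$ is not a fourth power, $a$ is not a square
modulo $p$.

Define $\theta,r,u,\tau,\ph$ as before with $p$ in place of $17$, and put
\[
\alpha^2=a+b\sqrt p,\qquad w=\alpha u+\frac{\ell cY}{\alpha u},
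\qquad\text{so that}\qquad w^2=2aZ^2-2bp+2\ell cY .
\]
A section $s$ acts on $w$ as $\Gal_\bQ$ acts on $\sqrt d$, for some squarefree integer $d$.
At primes not dividing $2\ell cp$, the curve $X'$ has good reduction and
$\bQ(\sqrt\ell,\sqrt p,\alpha)$ is unramified. Comparing $s$ with the section of a point at
infinity over $\bQ(\sqrt\ell)$, as in the proof of Theorem \ref{thm:main}, we find
$d\mid2\ell cp$. So $\ph$ fixes $\sqrt d$, and $s(\ph)(w)=w$.

The proof of Lemma \ref{lem:17} used only that $17$ is a prime congruent to $1$ modulo $8$,
so $s(\ph)(u)=u$. Since $a$ is not a square modulo $p$, we have $\ph(\alpha)=-\alpha$. Hence
$s(\ph)(w)=-w$, a contradiction.
\end{proof}


\end{document}
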